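\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4,paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GC}{\Gamma_{\!\mathrm C}}
\newcommand{\GD}{\Gamma_{\!\mathrm D}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\BV}{\mathrm{BV}}
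\newcommand{\SBV}{\mathrm{SBV}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Short Proof of the Adhesive-to-Brittle Limit\\ in Visco-Elastodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rossi and Thomas proved that semistable energetic solutions of a dynamic model for adhesive
contact converge, as the adhesive becomes infinitely stiff, to solutions of a model for brittle
delamination. We give a short, self-contained proof of their theorem. The momentum balance is
integrated in time before the limit is taken, so the accelerations need not be estimated. Test
functions are recovered by a Poincar\'e inequality at a single scale. One convexity inequality for
the kinetic energy then yields the energy balance, strong convergence and uniqueness. The energy
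balances and enhanced convergences, originally obtained at almost all times, are shown to hold at
all times.
\end{abstract}

\section{Introduction}

Quasistatic brittle fracture has a well developed variational theory, which goes back to
\cite{FM}. Less is known in the presence of inertia. For a crack whose growth is \emph{prescribed},
the equations of Kelvin--Voigt visco-elastodynamics were solved by \textsc{G.\ Dal Maso} and
\textsc{C.\,J.\ Larsen} \cite{DL} in the scalar case; see \cite{Tas} for the vectorial case and
\cite{CCS} for nonlinear laws. \textsc{R.\ Rossi} and \textsc{M.\ Thomas} \cite{RT} treated a model
in which the crack is \emph{unknown}, but confined to a flat interface $\GC$ between two bodies
$\Omega_+$ and $\Omega_-$. They obtained its solutions as limits of solutions to an adhesive contact
problem. The purpose of this paper is to give a simpler proof of that result,
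\cite[Thm.\ 2.10]{RT}.

\subsection*{The adhesive contact system}

The unknowns are the displacement $u$ and the characteristic function $z$ of the part $Z$ of $\GC$
which is still bonded. With $\jump u$ the jump of $u$ across $\GC$, the stress
$\sigma=\mathbb De(\dot u)+\mathbb Ce(u)$ satisfies
\[
\varrho\ddot u-\operatorname{div}\sigma=F\quad\text{in }\Omega_+\cup\Omega_-,\qquad\qquad
\sigma\mathbf n+kz\jump u=0\quad\text{on }\GC .
\]
The set $Z$ can only shrink. Its evolution is rate-independent and is described, following
\cite{Rou}, by a semistability condition and an energy inequality. The energy contains the perimeter
of $Z$. As the stiffness $k$ tends to infinity, the adhesive law turns into the \emph{brittle
constraint} $\jump u=0$ on $\supp z$.

\subsection*{The adhesive-to-brittle limit: earlier work and our approach}

This limit was studied for purely rate-independent evolutions in \cite{RSZ,RTP}, and with viscosity
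but without inertia in \cite{RT15,RT17}. In the dynamic case the difficulty is that the natural
bounds on $kz\jump u$ and on $\ddot u$ blow up with $k$. The proof in \cite{RT}, which is the only
one we know of, has three main parts. We replace each of them by a more elementary argument.

\begin{enumerate}
\item \emph{Test functions.} In \cite{RT} these are approximated using the convergence of the
supports of the delamination variables from \cite{RT15}, which rests on a uniform relative
isoperimetric inequality \cite{Tho}, and a Hardy inequality for rough sets \cite{EHR}. We use only
the Sobolev embedding of $\BV(\GC)$ and the Poincar\'e and trace inequalities on a ball
(Lemmas \ref{l:sets} and \ref{l:rec}).

\item \emph{Inertia.} In \cite{RT} the accelerations are shown to be compact in the duals of a
two-parameter family of recovery spaces, and the limit is assembled by diagonal and density
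arguments. We observe instead that a test function without jump on $Z(s)$ does not see the adhesive
at any time $t\ge s$. So it suffices to pass to the limit in the change of momentum between $s$ and
$t$, where no acceleration appears.

\item \emph{Energy balance and uniqueness.} In \cite{RT} these come from a chain rule in
time-dependent spaces, adapted from \cite{DL}. We test the integrated balance on $[s,t]$ with
$\dot u(s)$. Convexity of the kinetic energy then shows that no solution can lose more energy than
viscosity dissipates (Lemma \ref{l:lower}). This gives the energy balance and, applied to the
midpoint of two solutions, uniqueness.
\end{enumerate}

Several ingredients are not ours. The lower density estimate for semistable sets, and its use for
this limit, are due to \cite{RT15}; we prove it by De Giorgi's classical differential inequality,
cf.\ \cite{Mag}. Cutting off the jump near the bonded set is the idea of \cite{MRT}, and controlling
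a cut-off by Poincar\'e inequalities is familiar from spectral synthesis in Sobolev spaces
\cite[Ch.\ 9]{AH}. Working with an increasing family of spaces goes back, in this context, to
\cite{DL}. Deducing strong convergence from the energy balance is standard and is also done in
\cite{RT}. Lemma \ref{l:reg} is a form of the parabolic regularizing effect; compare \cite{GS} for
variable domains, and \cite{CCS}, where square integrable accelerations are obtained by time
discretization for more regular data. No result of these papers is used in the proofs below.

\paragraph{Plan of the paper.}
Section \ref{s:2} contains the setting and the statement, Theorem \ref{t:main}. In
Section \ref{s:3} we prove two lemmas on semistable sets and two on the integrated momentum
balance. Section \ref{s:4} deduces the theorem.

\section{Setup, solution concepts, and main result}\label{s:2}

\paragraph{Basic assumptions.}
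The setting is that of \cite{RT}. Let $d\ge2$ and $n:=d-1$. The sets $\Omega,\Omega_\pm\subset\R^d$
are bounded Lipschitz domains with $\Omega_+\cap\Omega_-=\emptyset$ and
$\Omega\setminus\GC=\Omega_+\cup\Omega_-$, where $\GC:=\overline\Omega_+\cap\overline\Omega_-$ is a
convex subset of $\{x_1=0\}\cong\R^n$ of positive measure. The Dirichlet boundary $\GD$ is open in
$\partial\Omega$, has positive distance from $\GC$, and meets each of $\overline\Omega_\pm$ in a set
of positive surface measure. We set
\[
\V:=\{v\in H^1(\Omega\setminus\GC;\R^d):\ v=0\text{ on }\GD\},\qquad
\W:=L^2(\Omega;\R^d),\quad (v,w)_\W:=\int_\Omega\varrho\,v\cdot w\dd x,
\]
with $\varrho>0$. The space $\W$ is embedded in $\V^*$ through this scalar product, so the density
is included in $\langle\ddot u,v\rangle$. The symmetric, positive definite tensors
$\mathbb C,\mathbb D$ define $\sfC,\sfD:\V\to\V^*$ by
\[
\langle\sfC v,w\rangle:=\int_{\Omega\setminus\GC}\mathbb Ce(v):e(w)\dd x,\qquad
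\langle\sfD v,w\rangle:=\int_{\Omega\setminus\GC}\mathbb De(v):e(w)\dd x,
\]
where $e(v)$ is the symmetrized gradient. Both operators are coercive by Korn's inequality. The
loading is $\ff\in C^1([0,T];\V^*)$, and for $u\in H^1(0,T;\V)$ we abbreviate
\[
G_u:=\ff-\sfC u-\sfD\dot u\in L^2(0,T;\V^*).
\]

For $E\subset\GC$ we write $|E|$ for the $n$-dimensional measure and $P(E)$ for the perimeter in the
relative interior of $\GC$, on which all $\BV$ spaces are taken. Balls of $\R^n$ are denoted by
$B_r(y)$. A set $Z$ and its characteristic function $z$ carry the same letter. The closed set
$\supp z$ consists of the points $y$ such that $z$ does not vanish a.e.\ in any $B_r(y)$. We put
\[
\V_z:=\{v\in\V:\ \jump v=0\text{ a.e.\ on }\supp z\},\qquad \V_z(t):=\V_{z(t)} .
\]
These are closed subspaces of $\V$. They contain $C_c^\infty(\Omega\setminus\GC;\R^d)$ and hence are
dense in $\W$.

\subsection{Semistable energetic solutions for the adhesive and brittle systems}

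Given $a^0,a^1,b>0$, we consider the two scalings
\[
\text{(a)}\quad(a^0_k,a^1_k,b_k)=(a^0,a^1,b),\qquad\qquad
\text{(b)}\quad(a^0_k,a^1_k,b_k)=\tfrac1k(a^0,a^1,b),
\]
and denote the limits by $a^0_\infty,a^1_\infty,b_\infty$. For all $k\in\N\cup\{\infty\}$ we have
\[
a^0_k+a^1_k=\Lambda b_k,\qquad\text{where }\Lambda:=(a^0+a^1)/b .
\]
The dissipation potentials are $\cV(v):=\frac12\langle\sfD v,v\rangle$ and
$\cR_k(\zeta):=a^1_k\|\zeta\|_{L^1(\GC)}$ if $\zeta\le0$, $\cR_k(\zeta):=\infty$ otherwise. The
energy is
\[
\cE_k(t,u,z):=\cW(t,u)+\cJ_k(u,z)+\cF_k(z),\qquad
\cW(t,u):=\tfrac12\langle\sfC u,u\rangle-\langle\ff(t),u\rangle .
\]
Here $\cJ_k(u,z):=\frac k2\int_{\GC}z|\jump u|^2$ for $k\in\N$, while $\cJ_\infty(u,z)$ is $0$ if
$u\in\V_z$ and $\infty$ otherwise. Furthermore
\[
\cF_k(z):=b_kP(Z)-a^0_k|Z|\quad\text{if }z\in\X_k:=\SBV(\GC;\{0,1\}),\qquad
\cF_k(z):=\infty\quad\text{otherwise}.
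\]
The one exception is $k=\infty$ in scaling (b). There $\X_\infty:=L^\infty(\GC)$, and
$\cF_\infty(z)$ is $0$ if $0\le z\le1$ and $\infty$ otherwise.

\begin{definition}[Semistable energetic solution]\label{d:sol}
Let $k\in\N\cup\{\infty\}$. Let $u\in H^1(0,T;\V)$ with $\dot u\in L^\infty(0,T;\W)$, and let
$z:[0,T]\to L^1(\GC;[0,1])$ be nonincreasing and bounded in $\X_k$. The pair $(u,z)$ is a
\emph{semistable energetic solution} of the adhesive ($k\in\N$) or brittle ($k=\infty$) system if
the following conditions hold.
\begin{compactitem}
\item[-] \emph{Semistability:} for all $t\in[0,T]$ and $\tilde z\in L^1(\GC)$,
\begin{equation}\label{e:semi}
\cE_k(t,u(t),z(t))\le\cE_k(t,u(t),\tilde z)+\cR_k(\tilde z-z(t)).
\end{equation}
\item[-] \emph{Energy-dissipation inequality:} for $s=0$ and all $t\in[0,T]$,
\begin{equation}\label{e:edi}
\begin{aligned}
\tfrac12\|\dot u(t)\|_\W^2&+\int_s^t2\cV(\dot u)\dd\tau+\Var_{\cR_k}(z,[s,t])+\cE_k(t,u(t),z(t))\\
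&\le\tfrac12\|\dot u(s)\|_\W^2+\cE_k(s,u(s),z(s))-\int_s^t\langle\dot\ff,u\rangle\dd\tau .
\end{aligned}
\end{equation}
\item[-] \emph{Momentum balance for $k\in\N$:} $\ddot u\in L^2(0,T;\V^*)$ and
\begin{equation}\label{e:momk}
\ddot u(t)+\partial_u\cJ_k(u(t),z(t))=G_u(t)\quad\text{in }\V^*\quad\text{for a.a.\ }t,
\end{equation}
where $\langle\partial_u\cJ_k(u,z),v\rangle=\int_{\GC}kz\jump u\cdot\jump v$.
\item[-] \emph{Momentum balance for $k=\infty$:} $u(t)\in\V_z(t)$ for all $t$,
$u\in H^2_\#(0,T;\V_z^*)$, and
\begin{equation}\label{e:mominf}
\ddot u(t)=G_u(t)\quad\text{in }\V_z(t)^*\quad\text{for a.a.\ }t .
\end{equation}
\end{compactitem}
\end{definition}

The condition $u\in H^2_\#(0,T;\V_z^*)$ means that $\ddot u(t)\in\V_z(t)^*$ for a.a.\ $t$, that
$t\mapsto\|\ddot u(t)\|_{\V_z(t)^*}$ is in $L^2(0,T)$, and that $\ddot u$ is the derivative of
$\dot u$ in the following two senses. It is the distributional derivative:
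\begin{equation}\label{e:distr}
\tfrac{\mathrm d}{\mathrm dt}(\dot u,v)_\W=\langle\ddot u,v\rangle\quad\text{in }\mathcal D'(s,T)
\qquad\text{for all }s\in[0,T),\ v\in\V_z(s).
\end{equation}
And, for a.a.\ $t$, $\ddot u(t)$ is the weak limit in $\V_z(t)^*$ of $(\dot u(t+h)-\dot u(t))/h$ as
$h\to0$.

For every $k$, the momentum balance gives $\dot u\in H^1(0,T;\V_z(0)^*)$. Being bounded in $\W$,
$\dot u$ therefore has a representative in $C^0_{\mathrm{weak}}([0,T];\W)$, to which pointwise
values refer. The choice $\tilde z=0$ in \eqref{e:semi} shows that the energy is finite along a
solution. Thus \eqref{e:edi} by itself forces $\dot u\in L^2(0,T;\V)$ and the monotonicity of $z$,
which we have written into the definition. By monotonicity, $z\in\BV([0,T];L^1(\GC))$, the spaces
$\V_z(t)$ increase with $t$, and the total variation induced by $\cR_k$ is
$\Var_{\cR_k}(z,[s,t])=\cR_k(z(t)-z(s))$.

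\subsection{Main result}

\begin{theorem}[Convergence of the adhesive systems to the brittle one]\label{t:main}
In either scaling, let $(u_k,z_k)$, $k\in\N$, be semistable energetic solutions of the adhesive
systems with $(u_k(0),\dot u_k(0),z_k(0))=(u_0^k,u_1^k,z_0^k)$. Assume that
\begin{equation}\label{e:data}
(u_0^k,u_1^k,z_0^k)\to(u_0,u_1,z_0)\ \text{ in }\V\times\W\times L^1(\GC),\qquad
\cE_k(0,u_0^k,z_0^k)\to\cE_\infty(0,u_0,z_0).
\end{equation}
Then there are a subsequence and a pair $(u,z)$ with the following properties.
\begin{compactenum}
\item {\bf Convergences.} $u_k\to u$ in $H^1(0,T;\V)$. For all $t\in[0,T]$, $u_k(t)\to u(t)$ in
$\V$, and $z_k(t)\to z(t)$ in $L^q(\GC)$ for $1\le q<\infty$ and weakly$^*$ in
$\SBV(\GC;\{0,1\})\cap L^\infty(\GC)$. Moreover, $z_k\to z$ weakly$^*$ in
$L^\infty(0,T;\SBV(\GC;\{0,1\}))$, and $\ddot u_k+\partial_u\cJ_k(u_k,z_k)$ converges in
$L^2(0,T;\V^*)$ to some $\lambda$.
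\item {\bf Brittle system.} $(u,z)$ is a semistable energetic solution of the brittle system with
initial data $(u_0,u_1,z_0)$. We have $u(t)\in\V_z(t)$ for all $t$, and for a.a.\ $t$ we have
$\dot u(t)\in\V_z(t)$ and $\lambda(t)=\ddot u(t)$ in $\V_z(t)^*$.
\item {\bf Regularity.} $u\in H^2(0,T;\V_z(0)^*)$ and $\ddot u\in L^2_{\mathrm{loc}}(0,T;\W)$.
\item {\bf Continuity of the velocity.} $\dot u\in C^0([0,T];\W)$.
\item {\bf Energy balances.} For all $0\le s\le t\le T$, \eqref{e:edi} with $k=\infty$ holds as an
equality. It splits into a bulk and a surface balance:
\begin{gather}
\tfrac12\|\dot u(t)\|_\W^2+\int_s^t2\cV(\dot u)\dd\tau+\cW(t,u(t))
=\tfrac12\|\dot u(s)\|_\W^2+\cW(s,u(s))-\int_s^t\langle\dot\ff,u\rangle\dd\tau,\label{e:bulk}\\
b_\infty P(Z(t))-a^0_\infty|Z(t)|+\Var_{\cR_\infty}(z,[s,t])
=b_\infty P(Z(s))-a^0_\infty|Z(s)|.\label{e:surf}
\end{gather}
\item {\bf Enhanced convergences.} For all $t\in[0,T]$,
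\begin{gather*}
\dot u_k(t)\to\dot u(t)\ \text{ in }\W,\qquad
\int_0^t\cV(\dot u_k)\dd\tau\to\int_0^t\cV(\dot u)\dd\tau,\\
\Var_{\cR_k}(z_k,[0,t])\to\Var_{\cR_\infty}(z,[0,t]),\qquad
\cE_k(t,u_k(t),z_k(t))\to\cE_\infty(t,u(t),z(t)).
\end{gather*}
\item {\bf Initial velocity.} $\frac1h\int_0^h\|\dot u(t)-u_1\|_\W^2\dd t\to0$ as $h\downarrow0$.
\item {\bf Uniqueness for given $z$.} Any two semistable energetic solutions of the brittle system
with the same delamination variable, initial displacement and initial velocity coincide.
\end{compactenum}
\end{theorem}

\subsubsection*{Comparison with the original statement}

The items correspond one by one to those of \cite[Thm.\ 2.10]{RT}. There the convergences of the
displacements and of the forces in Item 1, and the continuity in Item 4, are weak; the balances in
Item 5 and the convergences in Item 6 hold at almost all times; and Item 3 has only its first part.
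The original statement also assumes that $(u_0,z_0)$ is semistable. We do not need this, since it
follows from Step 2 in Section \ref{s:4}. Convexity of $\GC$ is used only to know that its relative
interior is a Lipschitz domain.

In the arXiv version of \cite{RT} the surface balance is printed with $+a^0_\infty$. This is a
misprint. The sign in \eqref{e:surf} is the one in $\cE_\infty$, and it is the one used in the
proof of \cite[Lemma 4.18]{RT}.

\section{Semistable sets and the integrated momentum balance}\label{s:3}

Besides textbook facts on Sobolev and Bochner spaces, we use the following properties of $\BV$
functions on a bounded Lipschitz domain of $\R^n$, see \cite[Props.\ 3.2, 3.38, Cor.\ 3.49]{AFP}.
The total variation is lower semicontinuous in $L^1$. For Lipschitz $\varphi$ we have
$\mathrm D(\varphi z)=\varphi\,\mathrm Dz+z\nabla\varphi\dd y$. The perimeter is submodular:
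$P(E\cup E')+P(E\cap E')\le P(E)+P(E')$. Finally, $\BV$ embeds compactly in $L^1$ and continuously
in $L^{n/(n-1)}$, read as $L^\infty$ if $n=1$. In particular there is $C_\Gamma>0$ such that
\begin{equation}\label{e:sob}
|E|^{1-1/n}\le C_\Gamma\big(P(E)+|E|\big)\qquad\text{for all }E\subset\GC\text{ with }|E|>0.
\end{equation}

\subsection{Semistable sets and recovery of test functions}

Let $\sZ$ be the family of measurable sets $Z\subset\GC$ such that
\begin{equation}\label{e:Z}
P(Z)\le P(E)+\Lambda|Z\setminus E|\qquad\text{for all measurable }E\subset Z .
\end{equation}

\begin{lemma}[Compactness and density]\label{l:sets}\
\begin{compactenum}
\item $P(Z)\le\Lambda|\GC|$ for all $Z\in\sZ$, and $\sZ$ is compact in $L^1(\GC)$.
\item There are $\kappa,r_0>0$ such that $|Z\cap B_r(y)|\ge\kappa r^n$ for all $Z\in\sZ$,
$y\in\supp z$ and $0<r\le r_0$. Consequently, $Z$ and $\supp z$ differ by a null set.
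\end{compactenum}
\end{lemma}

\begin{proof}
{\bf Ad 1.} The choice $E=\emptyset$ gives the bound, and hence relative compactness. Let
$Z_k\in\sZ$ converge to $Z$ in $L^1$, and let $E\subset Z$. By submodularity and \eqref{e:Z},
\[
P(Z_k\cup E)\le P(E)+P(Z_k)-P(Z_k\cap E)\le P(E)+\Lambda|Z_k\setminus E| .
\]
Since $Z_k\cup E\to Z$, lower semicontinuity yields \eqref{e:Z} for $Z$.

{\bf Ad 2.} Write $B_r=B_r(y)$. The function $m(r):=|Z\cap B_r|$ is locally Lipschitz, and positive
for $r>0$. Let $\varphi$ equal $1$ on $B_r$, vanish outside $B_{r+\varepsilon}$, and be radially
affine in between. By the product rule, the total variations of $\varphi z$ and $(1-\varphi)z$ add
up to at most $P(Z)+2(m(r+\varepsilon)-m(r))/\varepsilon$. Letting $\varepsilon\downarrow0$ we get,
for a.a.\ $r$,
\[
P(Z\cap B_r)+P(Z\setminus B_r)\le P(Z)+2m'(r).
\]
Adding \eqref{e:Z} with $E=Z\setminus B_r$ gives $P(Z\cap B_r)\le2m'(r)+\Lambda m(r)$. So, by
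\eqref{e:sob},
\[
m^{1-1/n}\le2C_\Gamma m'+C_\Gamma(\Lambda+1)m .
\]
Choose $r_0$ with $C_\Gamma(\Lambda+1)|B_{r_0}|^{1/n}\le\frac12$. On $(0,r_0)$ the last term is then
at most $\frac12m^{1-1/n}$, whence $(m^{1/n})'\ge(4nC_\Gamma)^{-1}$ a.e. Integration gives the
estimate with $\kappa=(4nC_\Gamma)^{-n}$. The last assertion follows from Lebesgue's density
theorem.
\end{proof}

\begin{lemma}[Recovery of test functions]\label{l:rec}
Let $Z_k\in\sZ$ with $z_k\to z$ in $L^1(\GC)$. For every $v\in\V_z$ there are $v_k\in\V_{z_k}$ with
$v_k\to v$ in $\V$.
\end{lemma}

\begin{proof}
We must show that $\dist_\V(v,\V_{z_k})\to0$, and we may assume $\supp z_k\neq\emptyset$. Extend
$v|_{\Omega_+}$ and $v|_{\Omega_-}$ to functions in $H^1(\R^d;\R^d)$ and let $w$ be their
difference. The trace of $w$ on $\GC$ is $\jump v$. Fix $0<r<\min\{r_0,\dist(\GC,\GD)\}$ and set
\[
\eta(x):=\big(1-\tfrac1r\dist(x,\supp z_k)\big)^+,\qquad x\in\R^d .
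\]
The function $v-\chi_{\Omega_+}\eta w$ vanishes on $\GD$ and has jump $(1-\eta)\jump v$, so it
belongs to $\V_{z_k}$. It remains to estimate $\eta w$. Constants below are independent of $k$
and $r$.

For $y\in\supp z_k$ let $\widehat B$ be the ball of $\R^d$ with center $y$ and radius $2r$, let
$\bar w$ be the mean of $w$ on $\widehat B$, and put $E:=Z_k\cap B_r(y)$. The Poincar\'e and trace
inequalities on the unit ball give, after scaling,
\[
\frac1{r^2}\int_{\widehat B}|w-\bar w|^2+\frac1r\int_E|w-\bar w|^2\le C\int_{\widehat B}|\nabla w|^2 .
\]
Since $|E|\ge\kappa r^n$, we also have
$r^{-2}\int_{\widehat B}|\bar w|^2\le Cr^{-1}\int_E|\bar w|^2$. The triangle inequality yields
\[
\frac1{r^2}\int_{\widehat B}|w|^2\le C\int_{\widehat B}|\nabla w|^2+\frac Cr\int_E|\jump v|^2 .
\]
Sum this over a maximal $r$-separated set of points $y\in\supp z_k$. The balls $\widehat B$ cover
$\{\eta>0\}$, lie in the strip $\{|x_1|<2r\}$, and overlap at most $5^d$ times. As $0\le\eta\le1$
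and $|\nabla\eta|\le1/r$, we obtain
\[
\dist_\V(v,\V_{z_k})^2\le\|\eta w\|_{H^1(\R^d)}^2
\le C\int_{\{|x_1|<2r\}}\big(|w|^2+|\nabla w|^2\big)+\frac Cr\int_{\GC}z_k|\jump v|^2 .
\]
As $k\to\infty$, the last integral tends to $\int_{\GC}z|\jump v|^2=0$. Now let $r\downarrow0$.
\end{proof}

\subsection{The integrated momentum balance}

Let $(\V(t))_{t\in[0,T]}$ be any increasing family of closed subspaces of $\V$. We denote by $\sM$
the set of all $u\in H^1(0,T;\V)$ with $\dot u\in C^0_{\mathrm{weak}}([0,T];\W)$, $u(t)\in\V(t)$ for
all $t$, and
\begin{equation}\label{e:M}
(\dot u(t)-\dot u(s),v)_\W=\int_s^t\langle G_u,v\rangle\dd\tau
\qquad\text{for all }0\le s\le t\le T,\ v\in\V(s).
\end{equation}
The set $\sM$ is convex. The defect in the bulk energy balance on $[0,t]$ is
\begin{equation}\label{e:B}
\cB_t(u):=\tfrac12\|\dot u(t)\|_\W^2-\tfrac12\|\dot u(0)\|_\W^2-\int_0^t\langle G_u,\dot u\rangle\dd\tau
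=\cQ_t(u)-\cQ_0(u)-\int_0^t\langle\ff,\dot u\rangle\dd\tau,
\end{equation}
with the quadratic form
\[
\cQ_t(u):=\tfrac12\|\dot u(t)\|_\W^2+\tfrac12\langle\sfC u(t),u(t)\rangle+\int_0^t2\cV(\dot u)\dd\tau .
\]

\begin{lemma}[Lower energy estimate]\label{l:lower}
If $u\in\sM$, then $\dot u(s)\in\V(s)$ for a.a.\ $s$, and $\cB_t(u)\ge0$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
The quotients $(u(s)-u(s-h))/h$, $h>0$, lie in $\V(s)$ and converge to $\dot u(s)$ in $\V$ for
a.a.\ $s$. This proves the first claim. Set $K:=\frac12\|\dot u\|_\W^2$. Choosing $v=\dot u(s)$ in
\eqref{e:M} we find, for a.a.\ $s$ and all $s'\in[s,T]$,
\begin{equation}\label{e:key}
K(s')-K(s)=\tfrac12\|\dot u(s')-\dot u(s)\|_\W^2+\int_s^{s'}\langle G_u(\tau),\dot u(s)\rangle\dd\tau .
\end{equation}
Fix $0<h<t\le T$ and take $s'=\min\{s+h,t\}$. Drop the square, integrate over $s\in(0,t)$ and divide
by $h$. Since $\int_0^tK(\min\{s+h,t\})\dd s=\int_h^tK\dd s+hK(t)$, the result is
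\[
K(t)-\frac1h\int_0^hK\dd s\ \ge\
\int_0^t\Big\langle\frac1h\int_s^{\min\{s+h,t\}}G_u\dd\tau,\ \dot u(s)\Big\rangle\dd s .
\]
As $h\downarrow0$, the averages on the right converge to $G_u$ in $L^2(0,t;\V^*)$. On the left,
$\liminf_{h\downarrow0}\frac1h\int_0^hK\dd s\ge K(0)$, because $\dot u$ is weakly continuous. Hence
$\cB_t(u)\ge0$.
\end{proof}

The next lemma converts \eqref{e:M} back into a pointwise equation.

\begin{lemma}[Velocity and acceleration]\label{l:reg}
Let $u\in\sM$ satisfy $\cB_t(u)=0$ for all $t$. Then
$\dot u\in C^0([0,T];\W)\cap H^1_{\mathrm{loc}}(0,T;\W)$, and for a.a.\ $t$ we have
$(\ddot u(t),v)_\W=\langle G_u(t),v\rangle$ for all $v\in\V(t)$.
\end{lemma}

\begin{proof}
By \eqref{e:B}, $\|\dot u\|_\W$ is continuous, so the weakly continuous function $\dot u$ is
continuous. Put $\ell:=\ff-\sfC u\in H^1(0,T;\V^*)$ and
$\phi:=\cV(\dot u)-\langle\ell,\dot u\rangle\in L^1(0,T)$. We use \eqref{e:key} and $\cB\equiv0$,
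and then $G_u=\ell-\sfD\dot u$ and the convexity of $\cV$. For a.a.\ $s\in(0,T-h)$ this gives
\begin{align*}
\tfrac12\|\dot u(s+h)-\dot u(s)\|_\W^2
&=\int_0^h\langle G_u(s+r),\dot u(s+r)-\dot u(s)\rangle\dd r\\
&\le\int_0^h\Big(\phi(s)-\phi(s+r)-\langle\ell(s+r)-\ell(s),\dot u(s)\rangle\Big)\dd r .
\end{align*}
Multiply by $\theta(s)$, where $0\le\theta\in C_c^\infty(0,T)$ and $h>0$ is small, and integrate in
$s$. We have
\[
\int\theta(s)\big(\phi(s)-\phi(s+r)\big)\dd s=\int\big(\theta(s)-\theta(s-r)\big)\phi(s)\dd s
\le r\|\theta'\|_\infty\|\phi\|_{L^1}
\]
and $\|\ell(\cdot+r)-\ell\|_{L^2(0,T-r;\V^*)}\le r\|\dot\ell\|_{L^2(0,T;\V^*)}$. Therefore
$\int\theta(s)\|\dot u(s+h)-\dot u(s)\|_\W^2\dd s\le Ch^2$ with $C$ independent of $h$, and so
$\dot u\in H^1_{\mathrm{loc}}(0,T;\W)$. Almost every $t$ is a point of differentiability of $\dot u$
in $\W$ and a Lebesgue point of $G_u$. At such $t$, write \eqref{e:M} on $[t,t+h]$, divide by $h$
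and let $h\downarrow0$.
\end{proof}

\section{Passage from adhesive to brittle: Proof of Theorem \ref{t:main}}\label{s:4}

We first rewrite the energy inequality. For $k\in\N\cup\{\infty\}$ and nonincreasing $z$, the defect
in the surface balance is
\[
\cS_{k,t}(z):=\cF_k(z(t))-\cF_k(z(0))+\cR_k(z(t)-z(0)).
\]
If $z$ takes values in $\SBV(\GC;\{0,1\})$, this equals
$b_k\big(P(Z(t))-P(Z(0))+\Lambda|Z(0)\setminus Z(t)|\big)$. In particular $\cS_{k,t}(z)\ge0$ if also
$Z(0)\in\sZ$. After an integration by parts in the loading term, \eqref{e:edi} with $s=0$ reads
\begin{equation}\label{e:edi2}
\cB_t(u)+\cS_{k,t}(z)+\cJ_k(u(t),z(t))\le\cJ_k(u(0),z(0)).
\end{equation}
Below we write $j_k(t):=\cJ_k(u_k(t),z_k(t))$, and subsequences are not relabeled.

\paragraph{Step 1: Estimates and compactness.}
For $E\subset Z_k(t)$, semistability with $\tilde z=\chi_E$ says that
\[
\frac k2\int_{Z_k(t)\setminus E}|\jump{u_k(t)}|^2+b_kP(Z_k(t))
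\le b_k\big(P(E)+\Lambda|Z_k(t)\setminus E|\big).
\]
Hence $Z_k(t)\in\sZ$, and $E=\emptyset$ gives $j_k(t)\le b\Lambda|\GC|$. By \eqref{e:edi2} and
\eqref{e:data} it follows that $\cQ_t(u_k)\le C+\int_0^t\langle\ff,\dot u_k\rangle\dd\tau$. Young's
inequality now bounds $u_k$ in $H^1(0,T;\V)$, and $\dot u_k(t)$ in $\W$ uniformly in $t$. Along a
subsequence, $u_k\weakto u$ in $H^1(0,T;\V)$. Thus $u_k(t)\weakto u(t)$ in $\V$ for all $t$, and
$G_{u_k}\weakto G_u$ in $L^2(0,T;\V^*)$.

By Helly's theorem we may assume that the monotone functions $t\mapsto|Z_k(t)|$ converge pointwise
to some $\mu$. Since $\sZ$ is compact, we may also assume that $z_k(t)$ converges in $L^1(\GC)$ for
$t$ in a countable dense set containing $0$, $T$ and the jump points of $\mu$. The identity
$\|z_k(t)-z_k(s)\|_{L^1}=\big||Z_k(t)|-|Z_k(s)|\big|$ shows that $z_k(t)$ is then a Cauchy sequence
at the continuity points of $\mu$ as well. So $z_k(t)\to z(t)$ in $L^1(\GC)$ for every $t$, where
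$z$ is nonincreasing, $z(0)=z_0$ and $Z(t)\in\sZ$. The other convergences of $z_k$ in Item 1 follow
from $0\le z_k\le1$, the uniform perimeter bound, and dominated convergence in time.

\paragraph{Step 2: Brittle constraint and semistability.}
Fix $t\in[0,T]$. In $L^2(\GC;\R^d)$ the functions $z_k(t)\jump{u_k(t)}$ converge weakly to
$z(t)\jump{u(t)}$, and their squared norms are $2j_k(t)/k\to0$. Hence $\jump{u(t)}=0$ a.e.\ on
$Z(t)$. By Lemma \ref{l:sets}, this means $u(t)\in\V_z(t)$, that is, $\cJ_\infty(u(t),z(t))=0$. As
$\cJ_\infty\ge0$, condition \eqref{e:semi} for $k=\infty$ follows from
$\cF_\infty(z(t))\le\cF_\infty(\tilde z)+\cR_\infty(\tilde z-z(t))$. This inequality is trivial in
scaling (b). In scaling (a) it is \eqref{e:Z} for $Z(t)$.

\paragraph{Step 3: Limit in the momentum balance.}
Let $v\in\V_{z_k}(s)$. For $\tau\ge s$ we have $Z_k(\tau)\subset Z_k(s)$, so the adhesive term in
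\eqref{e:momk} vanishes on $v$. Integrating in time, we get
\begin{equation}\label{e:Mk}
(\dot u_k(t)-\dot u_k(s),v)_\W=\int_s^t\langle G_{u_k},v\rangle\dd\tau
\qquad\text{for all }0\le s\le t\le T,\ v\in\V_{z_k}(s).
\end{equation}
First take $s=0$ and $v\in C_c^\infty(\Omega\setminus\GC;\R^d)$. Then
$(\dot u_k(t),v)_\W\to(u_1,v)_\W+\int_0^t\langle G_u,v\rangle\dd\tau$ for every $t$. Such $v$ are
dense in $\W$, and $\dot u_k(t)$ is uniformly bounded there. Hence $\dot u_k(t)$ converges weakly in
$\W$ for every $t$, and the limit is a bounded, weakly continuous function of $t$ with initial value
$u_1$. By dominated convergence it is a representative of $\dot u$.

Now let $s\le t$ and $v\in\V_z(s)$ be arbitrary. Lemma \ref{l:rec} provides $v_k\in\V_{z_k}(s)$ with
$v_k\to v$ in $\V$. We insert $v_k$ in \eqref{e:Mk} and let $k\to\infty$, which gives \eqref{e:M}.
Thus $u\in\sM$ for the family $\V(t)=\V_z(t)$.

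\paragraph{Step 4: Energy balances and strong convergence (Items 1, 5, 6).}
By \eqref{e:data} and Step 2, $j_k(0)+b_kP(Z_k(0))\to b_\infty P(Z(0))$. On the other hand,
$\liminf_kb_kP(Z_k(t))\ge b_\infty P(Z(t))$ for every $t$. Consequently
\[
j_k(0)\to0,\qquad \cF_k(z_k(0))\to\cF_\infty(z(0)).
\]
Fix $t\in[0,T]$. Lower semicontinuity, Lemma \ref{l:lower} and $Z(0)\in\sZ$ give
\[
\liminf_{k\to\infty}\cB_t(u_k)\ge\cB_t(u)\ge0,\qquad
\liminf_{k\to\infty}\cS_{k,t}(z_k)\ge\cS_{\infty,t}(z)\ge0,\qquad j_k(t)\ge0 .
\]
By \eqref{e:edi2}, the sum of these three sequences is at most $j_k(0)\to0$. So each of them tends
to zero, and
\[
\cB_t(u)=0,\qquad\cS_{\infty,t}(z)=0 .
\]
These are \eqref{e:bulk} and \eqref{e:surf} on $[0,t]$. Subtraction gives them on $[s,t]$, and their
sum is \eqref{e:edi} with equality. This proves Item 5.

From $\cB_t(u_k)\to\cB_t(u)$ we get $\cQ_t(u_k)\to\cQ_t(u)$. Now $\cQ_t(u)$ is the square of an
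equivalent Hilbert norm of $(\dot u(t),u(t),\dot u|_{(0,t)})\in\W\times\V\times L^2(0,t;\V)$, so the
weak convergence of these triples is strong. In particular $u_k\to u$ in $H^1(0,T;\V)$, and
\[
\ddot u_k+\partial_u\cJ_k(u_k,z_k)=G_{u_k}\to G_u=:\lambda\quad\text{in }L^2(0,T;\V^*).
\]
This completes Item 1. The variations $a^1_k|Z_k(0)\setminus Z_k(t)|$ converge by Step 1. Together
with $\cS_{k,t}(z_k)\to\cS_{\infty,t}(z)$ this gives $\cF_k(z_k(t))\to\cF_\infty(z(t))$. Since
$j_k(t)\to0$, Item 6 follows.

\paragraph{Step 5: Regularity (Items 2, 3, 4, 7).}
Lemma \ref{l:reg} applies to $u$. It gives Item 4, hence Item 7, and the second part of Item 3. The
first part of Item 3 is \eqref{e:M} with $s=0$.

Lemma \ref{l:reg} also gives \eqref{e:mominf}, that is, $\ddot u(t)=\lambda(t)$ in $\V_z(t)^*$. For
a.a.\ $t$ the difference quotients of $\dot u$ converge to $\ddot u(t)$ in $\W$, hence in
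$\V_z(t)^*$, and \eqref{e:distr} follows from \eqref{e:M}. The function
$(t,\xi)\mapsto\|\xi\|_{\V_z(t)^*}$ is monotone in $t$ and continuous in $\xi\in\V^*$. Therefore
$\|\ddot u(t)\|_{\V_z(t)^*}=\|G_u(t)\|_{\V_z(t)^*}$ is measurable in $t$, and it is bounded by
$\|G_u(t)\|_{\V^*}$. So $u\in H^2_\#(0,T;\V_z^*)$. With Steps 2--4 and the first claim of
Lemma \ref{l:lower}, this proves Item 2.

\paragraph{Step 6: Uniqueness (Item 8).}
Let now $(u,z)$ be \emph{any} semistable energetic solution of the brittle system. By
\eqref{e:mominf}, \eqref{e:distr} and the weak continuity of $\dot u$, we have $u\in\sM$ for
$\V(t)=\V_z(t)$. Since $u(0)\in\V_z(0)\subset\V_z(t)$, semistability at time $0$ with
$\tilde z=z(t)$ gives $\cS_{\infty,t}(z)\ge0$. Hence $\cB_t(u)\le0$ by \eqref{e:edi2}.

Let $(\tilde u,z)$ be a second solution with the same initial data. The midpoint
$\frac12(u+\tilde u)$ belongs to $\sM$, so Lemma \ref{l:lower} applies to it. The parallelogram law
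and \eqref{e:B} yield
\[
\tfrac12\cQ_t(u-\tilde u)=\cB_t(u)+\cB_t(\tilde u)-2\,\cB_t\big(\tfrac12(u+\tilde u)\big)\le0
\qquad\text{for all }t\in[0,T].
\]
Thus $u=\tilde u$, and Theorem \ref{t:main} is proved.\hfill$\square$

\end{document}
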